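# The level compressibility of the barrier billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the barrier billiard, one of the simplest pseudo-integrable systems, with Bloch-periodic boundary conditions. We fix a large wave number $k$ and average over only two parameters: the Bloch phase, and a length which ranges over a fixed interval. We prove that the variance of the number of eigenvalues in a window of $L$ mean spacings equals $L/2$ in logarithmic mean, throughout the range $(\log k)^A\le L\le k/(\log k)^A$. The level compressibility is therefore $1/2$, the value predicted by periodic orbit theory. Poisson statistics would give $1$ and random matrix statistics would give $0$. The proof rests on an exact sum rule for Cauchy matrices whose diagonal phases move along a single line.

## 1. Introduction

Billiards in most rational polygons are neither integrable nor chaotic [RB]. Numerical experiments show that their eigenvalues have intermediate statistics [BGeS] and that their eigenfunctions carry superscars [BS]. The Šeba billiard serves as a tractable model for these phenomena, and Kurlberg and Ueberschär [KU] proved that it has superscars.

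One feature of intermediate statistics is invisible in that model. Let $\Sigma^2(L)$ be the variance of the number of levels in a window of $L$ mean spacings. One expects $\Sigma^2(L)\approx\chi L$, where the *level compressibility* $\chi$ is $1$ for generic integrable systems, $0$ for chaotic ones, and strictly in between for pseudo-integrable billiards. A point scatterer changes the counting function by at most one, so it cannot change $\chi$. In this paper we compute $\chi$ for a pseudo-integrable billiard itself.

### 1.1. Statement of the main result

We use the periodic geometry in which barrier billiards were first studied [Z, HM].

**Definition 1.1.** Let $l_1,l_2>0$ and $l=l_1+l_2$. The *barrier billiard* is the Laplacian on the strip $0<y<\pi$, with Dirichlet conditions on the boundary and on the slits $([l_1,l]+l\mathbb Z)\times\{\pi/2\}$, acting on functions with $u(x+l,y)=e^{i\theta}u(x,y)$.

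Eigenfunctions which are odd about the line $y=\pi/2$ do not feel the slits. We denote by $\mathcal N(E)$ the number of eigenvalues at most $E$ with *even* eigenfunctions. Weyl's law reads $\mathcal N(E)\sim lE/8$.

**Definition 1.2.** Fix $\ell_0\in\mathbb R$ and put $l_1=\ell$, $l_2=\ell+\ell_0$. Fix a smooth probability density $w(\ell)$ with compact support in the region $l_1,l_2>0$. The *number variance* at wave number $k$ is
$$\Sigma^2(k,L)=\int w(\ell)\int_0^{2\pi}\big(\mathcal N(k^2+8L/l)-\mathcal N(k^2)-L\big)^2\,\frac{d\theta}{2\pi}\,d\ell .$$

**Theorem 1.3.** *There is an absolute constant $A$ with the following property. Let $k$ be large, with $\operatorname{dist}(k,\mathbb Z)\ge1/\log k$, and let $(\log k)^A\le L_1\le L_2\le k/(\log k)^A$. Then for every $\varepsilon>0$,*
$$\int_{L_1}^{L_2}\frac{\Sigma^2(k,L)}{L}\,\frac{dL}{L}=\frac12\log\frac{L_2}{L_1}+O\big((\log k)^\varepsilon\big).$$
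*The implied constant depends only on $\varepsilon$, $\ell_0$ and $w$.*

In particular, for any $0<a<b<1$, the logarithmic mean of $\Sigma^2(k,L)/L$ over $k^a\le L\le k^b$ tends to $1/2$. On none of these ranges does the spectrum follow Poisson or random matrix statistics.

**Remark.** The support of $w$ may be arbitrarily short. There is no average over the energy and no diophantine condition. The condition on $k$ keeps us away from the thresholds at which a new transverse mode opens.

### 1.2. Discussion

The value $\chi=1/2$ was predicted from periodic orbit sums by Wiersig [W] and Giraud [G], following the method of Bogomolny, Giraud and Schmit [BGiS]. Those calculations keep only geometric orbits. A window of $L$ levels corresponds to orbits of length $t\approx k/L$, and the Fresnel zone $(t/k)^{1/2}$ is wider than a typical periodic channel once $t>k^{1/3}$. Thus diffraction cannot be neglected for $L<k^{2/3}$. Theorem 1.3 reaches the Heisenberg time $t\approx k$ up to logarithms.

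The closest earlier work is due to Bogomolny [B1, B2]. He reduced the rectangular barrier billiard to a Cauchy matrix with about $k$ diagonal phases. He then replaced these phases heuristically by independent random variables, and derived $\chi=1/2$ from the associated classical transition matrix. We also use a Cauchy matrix, but we keep the true phases. To our knowledge this is the first rigorous determination of the compressibility of a pseudo-integrable billiard. Rigorous work on rational polygons has mostly concerned eigenfunctions and quasimodes [MR, FU, HiM].

The main point is that the logarithmic integral of the form factor is minus twice the logarithm of the modulus of a determinant. This determinant has no zeros when the length is made complex, so its mean can be read off at infinity. This is an exact form of Herman's subharmonicity argument [H], in the spirit of the sum rule of Eskin, Kontsevich and Zorich [EKZ]. Most of the remaining work shows that no part of the integral is lost near or beyond the Heisenberg time. We also use the classical low rank approximation of Cauchy kernels [BT], and Clark's averaging over rank one perturbations (see [S]).

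The theorem leaves several questions open. It does not treat bounded $L$, and it does not give a limit for each individual $L$. The average over $\theta$ is used essentially, so the closed rectangle of [W, B1] is not covered.

## 2. Background

We write $\|\cdot\|_q$ for the norm of $L^q(d\theta/2\pi)$ and $\|\cdot\|_{\rm tr}$ for the trace norm. The letter $N$ denotes a constant which may be taken arbitrarily large.

### 2.1. Cauchy matrices

A *block* is a set $B$ of $n=2K-1$ consecutive integers whose endpoints are odd. Subscripts $o$ and $e$ denote odd and even parts. Define $\omega_j>0$, a matrix $C$ and a vector $\mathbf e$ by
$$\omega_j^2=\prod_{i\in B\setminus\{j\}}|i-j|^{-(-1)^{i+j}},\qquad C=\Big(\frac{\omega_i\omega_j}{i-j}\Big)_{i\in B_o,\,j\in B_e},\qquad \mathbf e=(\omega_i)_{i\in B_o}.$$
Let $P(x)=\prod_{j\in B}(x-j)$ and $Q(x)=\prod_{j\in B_e}(x-j)$. For a polynomial $F=F_0x^{K-1}+F_1x^{K-2}+\cdots$, define $\iota F\in\mathbb C^B$ by
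$$(\iota F)_j=\frac{\omega_jF(j)}{Q(j)}\quad(j\text{ odd}),\qquad(\iota F)_j=\frac{F(j)}{\omega_jQ'(j)}\quad(j\text{ even}).$$
Lagrange interpolation gives $(\iota F)_o=C(\iota F)_e+F_0\mathbf e$. Since $|(\iota F)_j|^2=|F(j)|^2/|P'(j)|$, the residue theorem gives
$$\sum_{j}(-1)^{j+1}|(\iota F)_j|^2=|F_0|^2,\qquad\sum_j(-1)^{j+1}j\,|(\iota F)_j|^2=2\operatorname{Re}\overline{F_0}F_1+|F_0|^2\sum_{j\in B}j.\tag{2.1}$$
In particular $(C,\mathbf e)$ is an orthogonal matrix. The same statements hold for any increasing sequence of nodes in place of the integers.

For integer nodes, evaluating the products gives, with $y=x-\min B+1$,
$$C_{ij}=\frac2\pi\,\frac{h(i)/h(j)}{i-j},\qquad h(x)^2=\frac{\Gamma(\frac y2)\Gamma(\frac{n+1-y}2)}{\Gamma(\frac{y+1}2)\Gamma(\frac{n+2-y}2)}.\tag{2.2}$$
The function $h$ is holomorphic for $\frac12\le\operatorname{Re}y\le n+\frac12$, and there $|h|\asymp|y(n+1-y)|^{-1/4}$.

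Given phases $d_j$ and $D=\operatorname{diag}(d_j)$, put
$$S_B=\begin{pmatrix}0&C\\C^T&0\end{pmatrix},\qquad T_B=DS_B,\qquad\tau_t(B)=\operatorname{tr}T_B^t .$$
If all $|d_j|=1$, then $T_B^*T_B=I-\mathbf e\mathbf e^T$. The trace $\tau_t$ vanishes for odd $t$.

### 2.2. Low rank approximation

Suppose that a bounded number of integers are marked. We split the remaining integers into *Whitney intervals* $I$. Each has distance $\asymp|I|$ from the marked points, and this distance is at least $10|I|$ unless $I$ is a singleton. There are $O(1)$ intervals of each dyadic length.

Suppose the rows of a matrix indexed by $I$ are values of a vector function which is holomorphic, with norm at most $H$, in the disc of radius $2|I|$ about the centre of $I$. By Taylor expansion, for every $r$ these rows form
$$\text{a matrix of rank at most }r\ \text{ plus a matrix of trace norm }O(H|I|^{1/2}4^{-r}).\tag{2.3}$$

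### 2.3. Averages along a line

A *line with gap* $g\in(0,1]$ is a family of phases $d_j=c_je^{i\ell p_j}$ with $|c_j|=1$ and $p_j-p_{j+1}\ge g$. On a line, $\tau_t(B)$ is an exponential polynomial in $\ell$ with frequencies in $[t\min_Bp_j,\,t\max_Bp_j]$.

Fix an even probability density $v_0$ whose Fourier transform is supported in $[-\frac12,\frac12]$. Let $v$ be its convolution with the Poisson kernel $1/\pi(1+\ell^2)$, and put
$$\mathbb E_gf=\int f(\ell)\,g\,v(g\ell)\,d\ell .$$
This average kills all frequencies of modulus at least $g$. Hence the traces $\tau_t$ of disjoint blocks are orthogonal for $\mathbb E_g$. Since $v\gg(1+\ell^2)^{-1}$, we have $\int wf\ll g^{-1}\mathbb E_gf$ for $f\ge0$.

For $\Omega\ge2$ we smoothly truncate the Fourier transform of $w$ to $(-\Omega,\Omega)$. The resulting function $w_\Omega$ satisfies
$$\int w_\Omega=1,\qquad|w-w_\Omega|\ll\Omega^{-N}(1+|\ell|)^{-N},\qquad\int|w_\Omega(\ell-i/\Omega)|\,d\ell\ll1.\tag{2.4}$$

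**Lemma 2.1.** *Let $\Phi$ be a polynomial in the ratios $r_j=d_{j+1}/d_j$, evaluated on a line with gap $g$.*

*(a) If $\Phi$ has no zeros in the open unit polydisc, then $\mathbb E_g\log|\Phi|=\log|\Phi(0)|$. Moreover $\int w_\Omega\log|\Phi|$ may be computed termwise from the Taylor series of $\log\Phi$.*

*(b) If $\Phi$ has no zeros with all $|r_j|\le1/e$, then $\mathbb E_g\log|\Phi|\ge\log|\Phi(0)|$.*

*The same holds for polynomials in $1/r_j$, or in $\rho_j=d_{j+2}/d_j$.*

*Proof.* In (a), both claims are clear for $\Phi(sr)$ with $s<1$. For fixed $r$ on the torus, $\Phi(sr)/\Phi(0)$ is a product of factors $1-sa$ with $|a|\le1$, and $s^{-1/2}|1-sa|$ decreases in $s$. Monotone convergence therefore allows $s\to1$.

In (b), $\log|\Phi|$ is subharmonic and bounded above for $\operatorname{Im}\ell<0$. Its Poisson average is thus at least its value on $\operatorname{Im}\ell=-1/g$. There $|r_j|\le1/e$, and we integrate the Taylor series termwise. ∎

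## 3. An exact sum rule

We begin with the identity that produces the constant $1/2$. In this section $B=\{1,\dots,n\}$ and $n\ge3$.

**Proposition 3.1.** *On every line with gap $g$,*
$$\mathbb E_g\sum_{t\ge1}\frac{|\tau_t(B)|^2}{t}=\frac12\,n\log n+O(n),$$
*with an absolute implied constant.*

### 3.1. Krylov determinants

Let $|\lambda|=1$ and let $\alpha$ be a small real number, needed only in Section 3.4. Denote by $C',\mathbf e',\iota'$ the objects of Section 2.1 with the even nodes moved from $j$ to $j-\alpha$. Put
$$S=\begin{pmatrix}\lambda\mathbf e'\mathbf e^T&C'\\C^T&0\end{pmatrix},\qquad U=DS .$$
The matrix $S$ is unitary. For $\alpha=0$ and $\lambda=0$ the same formula gives $U=T_B$.

Vectors $\psi$ correspond bijectively to pairs $(F,G)$ of polynomials of degree less than $K$ with $G_0=\lambda F_0$, through
$$\psi=\big((\iota F)_o,(\iota'G)_e\big),\qquad S\psi=\big((\iota'G)_o,(\iota F)_e\big).\tag{3.1}$$
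Define two linear functionals by
$$\mathbf e(\psi)=\mathbf e^T\psi=F_0,\qquad\mathbf b(\psi)=\bar\lambda G_1-F_1-\tfrac\alpha2(K-1)F_0,$$
and put $\beta=\mathbf b/\mathbf e$. With $X=\operatorname{diag}(j)$, subtracting (2.1) for $F$ from (2.1) for $G$ gives
$$\langle XS\psi,S\psi\rangle-\langle X\psi,\psi\rangle+\alpha\|\psi_e\|^2=2\operatorname{Re}\overline{\mathbf e(\psi)}\,\mathbf b(\psi).\tag{3.2}$$

For a functional $\xi$, let $\mathcal K(\xi)$ be the determinant with rows $\xi,\xi U,\dots,\xi U^{n-1}$. It vanishes exactly when $\xi$ kills an eigenvector of $U$. If $U$ has an eigenbasis $\psi_i$ with eigenvalues $\zeta_i$, then
$$\mathcal K(\xi)\det(\psi_1,\dots,\psi_n)=\prod_i\xi(\psi_i)\prod_{i<j}(\zeta_j-\zeta_i).\tag{3.3}$$

Now let all $d_j$ be arbitrary nonzero complex numbers. Repeated use of the Cauchy–Binet formula gives
$$\mathcal K(\xi)=\sum_{I_1,\dots,I_{n-1}}\ \prod_{m=1}^n\det(\xi;S_{I_{m-1}})_{I_m}\ \prod_{m=1}^{n-1}\prod_{j\in I_m}d_j .\tag{3.4}$$
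Here $I_m\subset B$ has $m$ elements. The minor has as rows $\xi$ and the rows of $S$ indexed by $I_{m-1}$, and its columns are indexed by $I_m$. Thus $\mathcal K(\xi)$ is a monomial times a polynomial in the $r_j$. The constant term of this polynomial is $\prod_mM_m(\xi)$, where $M_m(\xi)$ is the minor for $I_{m-1}=\{1,\dots,m-1\}$ and $I_m=\{1,\dots,m\}$.

Separating parities shows that $|M_m(\mathbf e)|=N_{m-1}N_m$. Here $N_m$ is the modulus of the minor on the first $m$ nodes, of $C'$ if $m$ is even and of $(C,\mathbf e)$ if $m$ is odd. Cauchy's determinant formula gives
$$N_m^2=\prod_{i\le m<j}|x_i-x_j|^{-(-1)^{i+j}},\tag{3.5}$$
where $x_j$ are the corresponding nodes. For $\alpha=0$ it follows that
$$\sum_m\log|M_m(\mathbf e)|=\sum_{s=1}^{n-1}(-1)^{s+1}H(s),\qquad H(s)=s(n-s)\log s .$$
Summing by parts twice, the right side equals $-\frac14H(n-1)$ plus a quarter of an alternating sum of second differences of $H$. These differences are monotone and $O(n)$. Hence
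$$\sum_m\log|M_m(\mathbf e)|=-\tfrac14n\log n+O(n).\tag{3.6}$$

### 3.2. Proof of Proposition 3.1

Take $\alpha=0$. Let $\Phi_B$ be $\mathcal K(\mathbf e)$ divided by the term of (3.4) with all $I_m=\{1,\dots,m\}$.

Row operations show that $\mathcal K(\mathbf e)$ does not depend on $\lambda$, so we may compute it with $\lambda=0$. Then a term of (3.4) is nonzero only if each $I_m$ has exactly $\lfloor m/2\rfloor$ even elements. Therefore $\Phi_B$ is a polynomial in the $\rho_j=d_{j+2}/d_j$, and $\Phi_B(0)=1$.

We claim that $\Phi_B$ has no zeros in the open unit polydisc. Suppose first that $0<|\rho_j|<1$ for all $j$, and that $U$ (with $\lambda=1$) has an eigenvector $\psi$ with $F_0=G_0=0$. By the barycentre of a vector $\phi$ we mean $\langle X\phi,\phi\rangle/\|\phi\|^2$. By (2.1), $\psi_o$ and $(S\psi)_e$ have equal norms and equal barycentres, and so do $(S\psi)_o$ and $\psi_e$.

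We also have $|\psi_j|=|d_j/\zeta|\,|(S\psi)_j|$, where $|d_j|$ decreases strictly along each parity class. Hence all four vectors are nonzero, and their barycentres satisfy
$$\operatorname{bar}(S\psi)_e=\operatorname{bar}\psi_o\le\operatorname{bar}(S\psi)_o=\operatorname{bar}\psi_e\le\operatorname{bar}(S\psi)_e .$$
Equality forces each vector to be supported at one point. An odd integer then equals an even one, which is absurd. So any zeros of $\Phi_B$ in the polydisc lie on coordinate hyperplanes. They would fill one such hyperplane, contradicting $\Phi_B(0)=1$. This proves the claim.

Now let $|d_j|=1$. Eigenvectors of $T_B$ satisfy
$$(1-\zeta_i\bar\zeta_j)\langle\psi_i,\psi_j\rangle=\mathbf e(\psi_i)\overline{\mathbf e(\psi_j)} .$$
Cauchy's determinant formula and (3.3) therefore give $|\mathcal K(\mathbf e)|^2=\prod_{i,j}(1-\zeta_i\bar\zeta_j)$. This holds first for generic $T$ with $T^*T=I-\mathbf e\mathbf e^T$, and then for all such $T$ by continuity. (It is a form of Szegő's formula; cf. [S].) Taking logarithms and using (3.6),
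$$\sum_{t\ge1}\frac{|\tau_t(B)|^2}t=\frac12n\log n+O(n)-2\log|\Phi_B|,\tag{3.7}$$
where the term $O(n)$ is independent of the phases. Lemma 2.1(a) completes the proof. ∎

### 3.3. Short averages

The average $\mathbb E_g$ is long when $g$ is small, so we must localize the sum rule. Let $A_0$ be an absolute constant, to be fixed in Section 5. For $g\ge(\log k)^{-A_0}$ put $\mathcal E=(\log k)^\varepsilon/g$.

**Proposition 3.2.** *If $n\le k$ and $g\ge(\log k)^{-A_0}$, then*
$$\int w\sum_{t\ge1}\frac{|\tau_t(B)|^2}t\,d\ell=\frac12n\log n+O(n\mathcal E).$$

*Proof.* Put $\Omega=(\log k)^{\varepsilon/2}$ and $m=\lceil\Omega/g\rceil$. By (2.4) and Proposition 3.1 we may replace $w$ by $w_\Omega$. By (3.7) it is then enough to show
$$\int w_\Omega\log|\Phi_B|\ll nm\log m.\tag{3.8}$$
Only monomials of degree at most $m$ in $\log\Phi_B$ contribute.

Setting $r_c=0$ means setting $\rho_{c-1}=\rho_c=0$. It retains the terms of (3.4) with $I_i\subset[1,c]$ for $i\le c$ and $I_i\supset[1,c]$ for $i\ge c$. The sum then factors into a function of the variables to the left of $c$ and a function of those to the right. Consequently no monomial of $\log\Phi_B$ skips two consecutive variables, and a contributing monomial involves a range of at most $2m+1$ nodes.

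Cover $B$ by intervals of length $10m$ with consecutive overlaps of length $3m$. For an interval $W=(c,c']$, let $\Phi_B^W$ be obtained by setting to zero all variables that involve a node outside $W$. By inclusion–exclusion, the integral in (3.8) is a signed sum of $O(1+n/m)$ integrals of $w_\Omega\log|\Phi_B^W|$ with $|W|\le10m$.

Take $\lambda=1$. The leading principal minors of $S$ are then $\pm N_c^2\ne0$. Taking Schur complements in (3.4), we see that $\Phi_B^W$ is the normalized Krylov determinant of $\mathbf e$ and the map $\psi|_W\mapsto(DS\psi)|_W$, on the space
$$\{\psi:\ \psi_j=0\text{ for }j>c',\quad(S\psi)_j=0\text{ for }j\le c\}.$$
In terms of (3.1), $F$ vanishes at the odd nodes to the right of $W$ and at the even nodes to its left. The polynomial $G$ vanishes at the other nodes outside $W$.

Choose a block $\tilde B\subset B$ of length $O(m)$ containing all points of $B$ within distance $Hm$ of $W$, where $H$ is a large constant. Passing from $\tilde B$ to $B$ multiplies $F$ and $G$ by monic polynomials $F^\sharp$ and $G^\sharp$, whose zeros are the corresponding nodes of $B\setminus\tilde B$. Up to a diagonal change of basis, the only effect is to replace $d_j$ by $d_j\gamma(j)^{\pm1}$. Here $\gamma=G^\sharp/F^\sharp$ and the sign depends on the parity of $j$.

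The zeros and poles of $\gamma$ alternate on each side of $W$, so $|\gamma'/\gamma|\ll1/(Hm)$ on $W$. Thus $\Phi_B^W$ equals $\Phi_{\tilde B}^W$ with each $\rho_j$ multiplied by a positive factor at most $e^{1/m}$.

Shift the integral to $\operatorname{Im}\ell=-1/\Omega$, where $|\rho_j|\le e^{-2/m}$. By (3.7) and the maximum principle, $\log|\Phi_{\tilde B}|\le O(|\tilde B|\log|\tilde B|)$ in the unit polydisc. The Borel–Carathéodory inequality gives $|\log\Phi_{\tilde B}|\ll m|\tilde B|\log m$ at radius $e^{-1/m}$. Using (2.4) and summing over the intervals proves (3.8). ∎

### 3.4. Eigenvalues close to the unit circle

To control long times we must show that few eigenvalues of $T_B$ lie very close to the circle. Put
$$\Theta(\theta)=\operatorname{Re}\operatorname{tr}\frac{1+e^{i\theta}T_B}{1-e^{i\theta}T_B}.$$
This is a sum of $n$ Poisson kernels, for almost every point of a line.

**Proposition 3.3.** *On every line with gap $g$, we have $\mathbb E_g\|\Theta/n\|_{6/5}^{6/5}\ll\log n$.*

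*Proof.* Fix $\lambda$ with $|\lambda|=1$. For normalized eigenvectors $\psi_i$ of $U$ put $\mu_i=|\mathbf e(\psi_i)|^2$ and $\beta_i=\beta(\psi_i)$.

*Step 1: positivity.* Let $\alpha\ge0$ and $|d_1|>\dots>|d_n|>0$. For an eigenvector, $|(S\psi)_j|/|\psi_j|=|\zeta/d_j|$ increases strictly with $j$. No coordinate vector is an eigenvector. So the left side of (3.2) is positive, and
$$\mathbf e(\psi)\ne0,\qquad\operatorname{Re}\beta(\psi)>0.\tag{3.9}$$

By Cramer's rule, $M_m(\mathbf b)/M_m(\mathbf e)=\beta(\psi)$, where $\psi\ne0$ is supported in $[1,m]$ and $(S\psi)_j=0$ for $j<m$. For this vector, the $K-1$ zeros of $F$ are the odd nodes above $m$ and the even nodes below $m$. Those of $G$ are the even nodes above $m$ and the odd nodes below $m$. Computing $F_1/F_0$ and $G_1/G_0$ from these zeros gives
$$M_m(\mathbf b)/M_m(\mathbf e)=K+O(1+|\alpha|K).\tag{3.10}$$
This ratio is affine in $\alpha$, with slope $O(K)$.

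Take $\alpha=0$. By (3.3), $\mathcal K(\mathbf b+\kappa\mathbf e)/\mathcal K(\mathbf e)=\prod_i(\beta_i+\kappa)$. The coefficients of this polynomial in $\kappa$ are holomorphic in the polydisc $|r_j|<1$. By (3.9) the function $\sum_i(1+\beta_i/K)^{1/2}$ is holomorphic there, and each summand has argument at most $\pi/4$ in modulus. By (3.10) its value at the origin is $O(n)$. Termwise averaging and Fatou's lemma give
$$\mathbb E_g\sum_i(1+|\beta_i/K|^2)^{1/4}\ll n.\tag{3.11}$$

*Step 2: moving the nodes.* Let $\alpha>0$ be small. By (3.9), the polynomial associated with $\mathcal K(\mathbf b+K\mathbf e)$ has no zeros in the open polydisc. Let $c(\alpha)$ be the logarithm of the modulus of its constant term. Lemma 2.1(a) gives $\mathbb E_g\log|\mathcal K(\mathbf b+K\mathbf e)|=c(\alpha)$.

The reflection $j\mapsto n+1-j$ changes the signs of $\alpha$ and $\beta$. Hence $\mathcal K(\mathbf b-K\mathbf e)$ is a monomial times a polynomial in the $1/r_j$ whose constant term has modulus $e^{c(-\alpha)}$. At $\alpha=0$ this polynomial has no zeros in the open polydisc. For small $\alpha$, Lemma 2.1(b) therefore gives $\mathbb E_g\log|\mathcal K(\mathbf b-K\mathbf e)|\ge c(-\alpha)$.

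By (3.5), the derivative of $\log N_m^2$ at $\alpha=0$ is either zero or
$$\pm\frac12\sum_{i\le m<j}\frac{(-1)^j-(-1)^i}{j-i}=O(\log n).$$
Together with (3.10), this shows $c'(0)\ll n\log n$. So for all sufficiently small $\alpha>0$,
$$\mathbb E_g\sum_i\log\Big|\frac{\beta_i+K}{\beta_i-K}\Big|\ll\alpha n\log n.\tag{3.12}$$

For unimodular phases, (2.1) gives $\|(\psi_i)_e\|^2=(1-\mu_i)/2$. Then (3.2) gives $\operatorname{Re}\beta_i=\alpha(1-\mu_i)/4\mu_i$. In particular every term in (3.12) is nonnegative. For almost every $\ell$ we have $\mathcal K(\mathbf e)\neq0$, so that $U$ has simple spectrum and all $\mu_i>0$. We divide by $\alpha$ and let $\alpha\to0$. Fatou's lemma gives, at $\alpha=0$,
$$\mathbb E_g\sum_i\frac1{n\mu_i(1+|\beta_i/K|^2)}\ll n\log n .$$
Combining this with (3.11) by Hölder's inequality, we obtain
$$\mathbb E_g\sum_i(n\mu_i)^{-1/5}\ll n\log n.\tag{3.13}$$

*Step 3: averaging over $\lambda$.* The polynomial $\det(\zeta-U)$ is affine in $\lambda$ and self-inversive. So the eigenvalues of $U$ are the points where the Blaschke product with zeros at the eigenvalues of $T_B$ equals a fixed unimodular multiple of $\lambda$. As $\arg\lambda$ increases, an eigenvalue $e^{-i\theta}$ thus moves with speed $1/\Theta(\theta)$. By first order perturbation theory this speed is $\mu_i$. Changing variables, the average of $\sum_i\mu_i^{-1/5}$ over $\lambda$ equals $\|\Theta\|_{6/5}^{6/5}$. The proposition follows from (3.13). ∎

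## 4. The form factor

We now distribute the sum rule over the different time scales. For $0<a\le1$ and $z=e^{-a+i\theta}$, put
$$\nu_a(B)=a\operatorname{Re}\operatorname{tr}\frac{1+zT_B}{1-zT_B}=an+2a\operatorname{Re}\sum_{t\ge1}z^t\tau_t(B).$$
Then $0\le\nu_a(B)\ll n$.

If $T$ is a contraction and $R=(1-zT)^{-1}$, then $\|R\|\ll1/a$. By Parseval, $a\int\|R\xi\|^2d\theta\ll\|\xi\|^2$, and likewise for $R^*$. Hence for two such resolvents and any matrix $Z$,
$$a\int\|R'ZR\|_{\rm tr}\,d\theta\ll\|Z\|_{\rm tr}.\tag{4.1}$$

### 4.1. Cutting a block

Removing an even point $c$ cuts $B$ into two blocks $B'$ and $B''$. Put
$$\sigma_t(B)=\tau_t(B)-\tau_t(B')-\tau_t(B''),$$
$$\delta_a(B)=2a\operatorname{Re}\sum_tz^t\sigma_t(B)=\nu_a(B)-\nu_a(B')-\nu_a(B'')-a .$$

**Lemma 4.1.** *Let the phases be unimodular and $0<\eta\le1/(2+an)$. Then $|\delta_a(B)|\ll\log^2(1/\eta)$ outside a set of $\theta$ of measure $O(\eta)$.*

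*Proof.* Let $S'=S_{B'}\oplus0\oplus S_{B''}$ and $T'=DS'$. Mark the points $\min B-1$, $c$ and $\max B+1$.

Let $I$ be a Whitney interval which is not a singleton, and treat its odd and even rows separately. In (2.2), the pole of the kernel cancels in the difference $S_B-S'$. The bounds for $h$ show that (2.3) applies to these rows with $H|I|^{1/2}\ll n/|I|$. Since $\|S_B-S'\|\le2$, they also have trace norm $O(\log(2n/|I|))$.

Put $\kappa=\eta^3n$. Let $\phi=1$ if $\kappa<1$, and otherwise let
$$\phi=\prod_{y\text{ marked}}\frac{(X-y)^2}{(X-y)^2+\kappa^2},\qquad X=\operatorname{diag}(j).$$
Then $\operatorname{tr}(1-\phi^2)\ll\kappa$. Since $[X,S']$ has rank at most four, $[\phi,S']$ has bounded rank. Consider
$$Z=\phi T_B-T'\phi=D\big(\phi(S_B-S')+[\phi,S']\big).$$
The intervals with $|I|\le\eta\kappa$ contribute trace norm $O(\eta)$, because $\phi\ll(|I|/\kappa)^2$ on $I$. There are $O(\log(1/\eta))$ other intervals, and to these we apply (2.3) with $r\asymp\log(1/\eta)$. Thus $Z=Z_1+Z_2$, where $Z_1$ has rank $O(\log^2(1/\eta))$ and $\|Z_2\|_{\rm tr}\ll\eta$.

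Let $R$ and $R'$ be the resolvents of $T_B$ and $T'$. By (4.1), $a\|R'Z_2R\|_{\rm tr}\le1$ outside a set of measure $O(\eta)$. The matrix $\phi R-R'\phi=zR'ZR$ has norm $O(1/a)$. Off the exceptional set, the same is then true of $R'Z_1R$, and so
$$a\,|\operatorname{tr}\phi^2(R-R')|\le a\|R'ZR\|_{\rm tr}\ll\log^2(1/\eta).$$
Finally, $a\operatorname{tr}(1-\phi^2)(2\operatorname{Re}R-1)$ is nonnegative with mean $O(a\kappa)=O(\eta)$, and likewise for $R'$. Both are at most $1$ outside a set of measure $O(\eta)$. ∎

Since $\|\delta_a(B)\|_1\le2an$, integrating the tail bound of Lemma 4.1 gives
$$\|\delta_a(B)\|_2^2\ll\min(1,an)\log^4\Big(2+an+\frac1{an}\Big).\tag{4.2}$$

We shall *bisect* blocks, cutting repeatedly at an even point nearest the middle until only singletons remain. Blocks in the same generation have comparable lengths. For a singleton all traces vanish.

**Lemma 4.2.** *On a line with gap $g$, we have $\mathbb E_g\|\nu_a(B)-an\|_2^2\ll an\log^6(2/a)$. Consequently, for $s\ge1$,*
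$$\mathbb E_g\sum_{s\le t\le2s}\frac{|\tau_t(B)|^2}t\ll n\log^6(2s).$$

*Proof.* The function $\nu_a(B)-an$ is the sum of $\delta_a(b)$ over all blocks $b$ in the bisection. Terms of the same generation are orthogonal. By (4.2), a generation of blocks of length $\asymp m$ has norm
$$\ll(an)^{1/2}\min\big(1,(am)^{-1/2}\big)\log^2\big(2+am+1/(am)\big).\tag{4.3}$$
Summing over dyadic $m\ge1$ gives the first claim. The second follows by Parseval with $a=1/s$. ∎

**Lemma 4.3.** *On a line with gap $g$, if $an\le1$, then $\mathbb E_g\|\nu_a(B)\|_2^2\ll(an)^{6/5}\log^4(2n/a)$.*

*Proof.* For each $\theta$, follow the bisection, always passing to the half with the larger value of $\nu_a$. Apply Lemma 4.1 with $\eta=(a/3n)^{10}$. Outside a set of measure $O(n\eta)$ we obtain
$$\nu_a(B)\le H+\sum_{\text{generations}}\Big(\sum_b\nu_a(b')\nu_a(b'')\Big)^{1/2},\qquad H\ll\log^3(2n/a).$$
By orthogonality, the mean of $\nu_a(b')\nu_a(b'')$ over $\theta$ and $\ell$ is $a^2|b'||b''|$. Hence $\mathbb E_g\|(\nu_a(B)-H)_+\|_2^2\ll(an)^2\log^2(2n)$.

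Now use the inequality $\nu^2\le4(\nu-H)_+^2+(2H)^{4/5}\nu^{6/5}$. Since $\nu_a/a$ is a Poisson average of $\Theta$, Proposition 3.3 bounds the last term. ∎

### 4.2. The sum rule at each scale

Put $t_0=(\log k)^{A_0+2}$ and $V=A_1\log\log k$, where $A_1$ is large in terms of $A_0$. For a block $J$, define
$$\mathcal S_J(u)=\frac1{|J|}\sum_{t>t_0}\frac{\exp(-2te^{-u})}t\int w\,|\tau_t(J)|^2\,d\ell .$$

**Proposition 4.4.** *Let $|J|\le k$, on a line with gap $g\ge(\log k)^{-A_0}$. Then*
$$\mathcal S_J(u)=\frac u2+O(\mathcal E)\qquad\text{for }0\le u\le\log|J|-V.$$

*Proof.* We have $\mathcal S_J(u)=\int_{e^{-u}}^\infty\mathcal F(a)\,da/a$, where
$$\mathcal F(a)=\frac{2a}{|J|}\sum_{t>t_0}e^{-2at}\int w\,|\tau_t(J)|^2\,d\ell .$$
For $V\le u\le\log|J|$, choose a generation of blocks $b$ of length $\asymp e^u$. Define $\mathcal F_u$ in the same way as $\mathcal F$, with $\sum_b|\tau_t(b)|^2$ in place of $|\tau_t(J)|^2$. In all integrals the range $a>1$ contributes $O(1)$, because $t_0>\log k$.

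Apply Proposition 3.2 to each $b$, and remove the terms $t\le t_0$ by Lemma 4.2. This gives
$$\int_0^\infty\mathcal F_u(a)\frac{da}a=\frac u2+O(\mathcal E).\tag{4.4}$$
By Lemma 4.3, the range $a<e^{-u-V}$ contributes $O(g^{-1}e^{-V/5}\log^4k)=O(1)$.

We next compare $\mathcal F$ with $\mathcal F_u$ for $e^{-u-V}\le a\le1$. By Lemma 4.2 both are $O((\log k)^{A_0+6})$ in this range. The trace $\tau_t(J)$ is the sum of the $\tau_t(b)$ and of the errors $\sigma_t$ from earlier generations.

For $t>t_0$, disjoint blocks have frequency ranges at distance more than $\log k$. By (2.4) with $\Omega=\log k$, the cross terms between different blocks $b$ contribute $O((\log k)^{-N})$. For the errors $\sigma_t$, we bound $w$ by a multiple of $v$ and use orthogonality within each generation. Summing (4.3) over $m\gg e^u$, we find
$$|\mathcal F^{1/2}-\mathcal F_u^{1/2}|\ll V^3\quad(a\ge e^{-u-V}),\qquad|\mathcal F^{1/2}-\mathcal F_u^{1/2}|\ll e^{-V/3}\quad(a\ge e^{-u+V}).$$

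So the range $a\ge e^{-u+V}$ of (4.4) contributes $\mathcal S_J(u-V)+O(1)$. In the remaining range, $0\le\mathcal F_u\le2\mathcal F+O(V^6)$. Therefore
$$\mathcal S_J(u-V)\le\frac u2+O(\mathcal E),$$
$$\frac u2\le\mathcal S_J(u-V)+2\big(\mathcal S_J(u+V)-\mathcal S_J(u-V)\big)+O(\mathcal E).$$

Put $d(u)=u/2-\mathcal S_J(u)$. The first inequality gives $d\ge-O(\mathcal E)$ in the stated range. The second gives
$$d(u+V)\le\tfrac12d(u-V)+O(\mathcal E).$$
Since $d\le V$ on $[0,2V]$, iteration gives $d\le O(\mathcal E)$. ∎

## 5. Proof of Theorem 1.3

Let $n_0$ be the largest odd integer not exceeding $k-3$, and let $B_0=\{1,\dots,n_0\}$. Write $l_{(j)}=l_1$ for odd $j$ and $l_{(j)}=l_2$ for even $j$. Put $p_j(E)=(E-j^2)_+^{1/2}$ and $p_j=p_j(k^2)$.

For a sequence $\mathbf q$, we use the phases $d_j=\exp(il_{(j)}q_j)$ and put
$$\Lambda(\mathbf q;\theta)=\sum_{t\ge1}\frac{e^{it\theta}\tau_t(B_0)}t .$$
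The following proposition is proved in the appendix.

**Proposition 5.1.** *For $k^2\le E\le k^2+k$, uniformly for $\ell$ in the support of $w$,*
$$\Big\|\mathcal N(E)-\frac1\pi\sum_{j\ge1}l_{(j)}p_j(E)-\frac1\pi\operatorname{Im}\sum_\pm\Lambda\big(\mathbf p(E);\pm\tfrac\theta2\big)\Big\|_2\ll\log^2k .$$

From now on $(\log k)^{A-1}\le\Delta\le k/(\log k)^{A-1}$. We need a bound which includes the modes near normal and grazing incidence.

**Lemma 5.2.** *Suppose that the positive sequences $\mathbf q$ and $\mathbf q'$ have $q_j^2,\,q_j'^2\in[p_j^2,p_j^2+3\Delta]$. Then, with an absolute constant $C_0$,*
$$\int w\,\|\Lambda(\mathbf q)-\Lambda(\mathbf q')\|_2^2\,d\ell\ll(\log k)^{C_0}\Big(\sum_{j\in B_0}|q_j-q_j'|+\frac{\Delta^2}k\Big).$$

*Proof.* Bisect $B_0$. There are $O(\log k)$ generations, so it is enough to treat one, with blocks of length $\asymp m$. Put
$$f_b(t)=\frac{\sigma_t(b;\mathbf q)-\sigma_t(b;\mathbf q')}t,\qquad s_b=(1+|\ell|)\sum_{j\in b}|q_j-q_j'| .$$
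Clearly $f_b(t)\ll s_b$. By (4.1), the difference of the two functions $\delta_a(b)$ has $L^1$ norm $O(s_b)$. Apply Lemma 4.1 with $\eta=k^{-20}$ for dyadic $a\ge k^{-10}$, and estimate the terms $t>k^{10}$ trivially. This gives
$$\sum_t|f_b(t)|^2\ll s_b\log^3k+k^{-5}.\tag{5.1}$$

Majorize $w$ by a nonnegative Schwartz function $w_0$ with Fourier transform supported in $[-1,1]$. Then $f_b(t)$ and $f_{b'}(t)$ are orthogonal for $w_0$ unless $|j^2-j'^2|\ll\Delta+k/t$ for some $j\in b$ and $j'\in b'$. For given $b$, the number of such $b'$ is
$$\ll1+\frac{\Delta+k/t}{m\max b}.$$
By Schur's test, it remains to sum $\int w_0|f_b(t)|^2$ over $b$ and $t$ against this bound.

The term $1$ is handled by (5.1). The second term is $O(1)$ if $\max b\ge k/2$. For the other blocks $s_b\ll(1+|\ell|)m\Delta/k$, and $\sum_b(m\max b)^{-1}\ll m^{-2}\log k$. For the part $k/t$ with $t\le k$ we use $f_b(t)\ll s_b$. For the rest we use (5.1). In both cases the total is $O(\Delta^2k^{-1}\log^4k)$. ∎

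We now fix $A_0$ large in terms of $C_0$, then $A_1$, and finally $A$ large in terms of both. Put
$$\mathcal D(\Delta)=\mathcal N(k^2+\Delta)-\mathcal N(k^2)-l\Delta/8,\qquad\mathbf p'=\mathbf p(k^2+\Delta).$$

**Step 1: the smooth part.** No integer lies strictly between $k-1/\log k$ and $(k^2+\Delta)^{1/2}$. Comparing monotone sums with integrals, we find
$$\frac1\pi\sum_jl_{(j)}(p'_j-p_j)=\frac{l\Delta}8+O\Big(\Delta\sqrt{\frac{\log k}k}\Big).$$
Let $\tau'_t$ denote the traces for $\mathbf p'$. The oscillating part in Proposition 5.1 contributes to $\mathcal D$ a function of squared norm
$$\frac2{\pi^2}\sum_t\frac{\big(\operatorname{Im}(\tau_t'-\tau_t)\big)^2}{t^2}.$$
The frequencies of $(\tau'_t-\tau_t)^2$ exceed $\sqrt k$, so its integral against $w$ is $O(k^{-N})$. Using Lemma 5.2 for the cross terms with the errors, we obtain
$$\int w\|\mathcal D(\Delta)\|_2^2=\frac1{\pi^2}\int w\|\Lambda(\mathbf p')-\Lambda(\mathbf p)\|_2^2+O\Big(\frac\Delta{\log k}\Big).\tag{5.2}$$

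**Step 2: sectors.** Put $\eta=(\log k)^{-A_0}$. Cut $B_0$ into two end blocks of length $\asymp\eta k$ and a family of *sectors* $J\subset[\eta k,(1-\eta)k]$ of length $\asymp\eta^2k$. On $J$ the phases form a line with gap $g_J=\min J/k\ge\eta$.

Let $p_J=\max_Jp_j$. Define $q_j=p_j+\Delta/2p_J$ for $j\in J$, and $q_j=p_j$ outside the sectors. Then $\sum_j|p_j'-q_j|\ll\eta^{1/2}\Delta$. By Lemma 5.2 we may replace $\mathbf p'$ by $\mathbf q$ in (5.2).

By (4.2), each of the $O(\eta^{-2})$ cuts changes $\Lambda$ by $O(\log^3k)$ in $L^2$, which is negligible. The end blocks cancel in the difference. On a sector, passing from $\mathbf p$ to $\mathbf q$ multiplies $\tau_t(J)$ by $\exp(itl\Delta/4p_J)$, since a closed path alternates between odd and even nodes.

By Lemma 4.2, the terms $t\le t_0$ contribute $O(\Delta^2k^{-1}(\log k)^{O(A_0)})$ to the squared norm. For $t>t_0$, different sectors have frequency ranges at distance more than $\log k$. Their cross terms are negligible by (2.4) and Lemma 4.2. Hence
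$$\int w\|\mathcal D(\Delta)\|_2^2=\frac4{\pi^2}\sum_J\sum_{t>t_0}\int w\,\frac{|\tau_t(J)|^2}{t^2}\sin^2\Big(\frac{tl\Delta}{8p_J}\Big)\,d\ell+O\Big(\frac\Delta{\log k}\Big).\tag{5.3}$$
The same argument applies to the weight $8w/l$.

**Step 3: integration over the scale.** Substituting $\Delta=8L/l$, the integral in Theorem 1.3 becomes
$$\int\frac{8w}l\int_{8L_1/l}^{8L_2/l}\|\mathcal D(\Delta)\|_2^2\,\frac{d\Delta}{\Delta^2}\,d\ell .$$
The integrand is nonnegative and $l\asymp1$. It therefore suffices to prove the asymptotic formula with limits $\Delta_1\le\Delta_2$ independent of $\ell$.

Put $x=tl/8p_J$ and $s_i=p_J/\Delta_i$. Then
$$\int_{\Delta_i}^\infty\frac{\sin^2x\Delta}{\Delta^2}\,d\Delta=\frac{\pi x}2\Big(e^{-2t/s_i}+O\big(\min(t/s_i,\,s_i/t)\big)\Big).$$
Inserted in (5.3), the main terms give
$$\sum_J\frac{2|J|}{\pi p_J}\big(\mathcal S_J(\log s_1)-\mathcal S_J(\log s_2)\big).\tag{5.4}$$
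Both $\log s_1$ and $\log s_2$ lie in the range of Proposition 4.4.

For the error terms, note that a dyadic range $s\le t\le2s$ of $\sum_{t>t_0} t^{-1}\int w|\tau_t(J)|^2$ is
$$\ll|J|\big(\mathcal S_J(\log s+1)-\mathcal S_J(\log s)\big).$$
This is $O(|J|(\log k)^\varepsilon/g_J)$ wherever Proposition 4.4 applies. For larger $s$ we use Lemma 4.2, and the factor $s_i/t$ absorbs the logarithmic loss.

Finally,
$$\sum_J\frac{2|J|}{\pi p_J}=1+O(\eta^{1/2}),\qquad\sum_J\frac{|J|}{p_Jg_J}\ll\log\log k .$$
By Proposition 4.4, the sum of (5.4) and the error terms equals
$$\frac12\log\frac{\Delta_2}{\Delta_1}+O\big((\log k)^\varepsilon\log\log k\big).$$
Since $\varepsilon$ is arbitrary, the theorem follows. ∎

## Appendix A. Reduction to Cauchy matrices

We prove Proposition 5.1. Even eigenfunctions live on $0<y<\pi/2$. On $y=\pi/2$ they satisfy the Neumann condition along a length $l_1$ and the Dirichlet condition along a length $l_2$.

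### A.1. Transverse modes

Expand in the functions $\pm\frac2{\sqrt\pi}\sin jy$, with $j$ odd on the Neumann part and $j$ even on the Dirichlet part. The quadratic form becomes $\sum_j\int(|f_j'|^2+j^2|f_j|^2)\,dx$. With a suitable choice of signs, the form domain is given by the condition $f_o=C_\infty f_e$ at the two junctions, where
$$(C_\infty)_{ij}=\frac2\pi\Big(\frac1{i-j}-\frac1{i+j}\Big).$$
At one junction the Bloch factor $e^{i\theta}$ is inserted.

Let $\Pi$ project onto the modes $j\le n_0+1$. Let $\hat C=(C,\mathbf e)$ be the orthogonal matrix of $B_0$, with its last column indexed by $n_0+1$. With $p=\operatorname{diag}(p_j(E))$, put $C^\flat=p^{-1/2}\hat Cp^{1/2}$, extended by zero.

We claim that each of the following operators is the sum of an operator of rank $O(\log^2k)$ and one of norm at most $k^{-30}$:

- $\Pi C_\infty-C^\flat$, acting on square summable sequences;
- $(1-\Pi)C_\infty\Pi$, as a map into sequences with norm $(\sum_j j|f_j|^2)^{1/2}$.

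To see this, mark $0$ and $n_0+1$, and discard the column $n_0+1$, which has rank one. In the first operator the poles at $i=j$ cancel by (2.2). Its rows are thus holomorphic and polynomially bounded in the Whitney discs. The same is true of the columns of the second operator, whose entries are $4j/\pi(i^2-j^2)$. The claim follows from (2.3) with $r\asymp\log k$.

### A.2. Comparison operators

Define two operators by the same quadratic form, with the matching condition $\Pi f_o=C^\flat\Pi f_e$. For the modes $j>n_0+1$, impose Dirichlet conditions at the junctions in the first operator and no condition in the second. Denote the counting functions by $\mathcal N^-$ and $\mathcal N^+$.

For any of the three operators, a function $u$ in the spectral subspace below $2k^2$ has junction values of norm $O(k^{1/2}\|u\|)$. By the claim above, on a subspace of codimension $O(\log^2k)$ the matching condition of the billiard implies that of $\mathcal N^+$, up to a defect $(c_j)$ with $\sum j|c_j|^2\ll k^{-55}\|u\|^2$. In the same sense, the condition of $\mathcal N^-$ implies that of the billiard.

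We remove the defect by adding to the odd modes the functions $c_je^{-j|x-x_0|}$, cut off near the junction $x_0$. This correction is linear in $u$, and its squared form norm is $O(\sum j|c_j|^2)$. The min–max principle gives, with $\delta=k^{-20}$,
$$\mathcal N^-(E-\delta)-O(\log^2k)\le\mathcal N(E)\le\mathcal N^+(E+\delta)+O(\log^2k).$$

### A.3. Counting

The modes $j>n_0+1$ are now decoupled. Only $O(1)$ of them contribute, and each gives $l_{(j)}p_j(E)/\pi+O(1)$ eigenvalues.

For the other modes put $\phi_j=l_{(j)}p_j(E)$, and substitute $\tilde f_j(\xi)=p_j(E)^{1/2}f_j(\xi/p_j(E))$. The form minus $E\|f\|^2$ becomes $\|\mathsf D\tilde f\|^2-\|\tilde f\|^2$. Here $\mathsf D=-i\,d/d\xi$ is the self-adjoint operator on intervals of lengths $\phi_j$ with the matching condition $\tilde f_o=\hat C\tilde f_e$.

The required counts therefore lie between the numbers of eigenvalues of $\mathsf D$ in the intervals $|\kappa|<1-\delta$ and $|\kappa|\le1+\delta$. A number $\kappa$ is an eigenvalue of $\mathsf D$, with the same multiplicity, exactly when $e^{i\theta}$ is an eigenvalue of
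$$U(\kappa)=e^{i\kappa\phi_e}\hat C^Te^{i\kappa\phi_o}\hat C .$$
The eigenangles of $U(\kappa)$ increase with $\kappa$, with total speed $\sum\phi_j$. Replacing $1\pm\delta$ by $1$ thus changes the count only on a set of $\theta$ of measure $O(k^2\delta)$, which is negligible.

Now use the Fourier series of the fractional part, together with $U(-1)=\overline{U(1)}$. For almost every $\theta$, the number of eigenvalues of $\mathsf D$ in $(-1,1)$ equals
$$\frac1\pi\sum_{j\le n_0+1}\phi_j+\frac1\pi\operatorname{Im}\sum_\pm\sum_{s\ge1}\frac{e^{\pm is\theta}\operatorname{tr}U(1)^s}s .$$

Let $U_0$ be obtained from $U(1)$ by deleting the row and column $n_0+1$. Then $\operatorname{tr}U_0^s=\frac12\tau_{2s}(B_0)$. For $|z|<1$, the quotient $\det(1-zU_0)/\det(1-zU(1))$ is a diagonal entry of $(1-zU(1))^{-1}$, so it has positive real part. Replacing $U(1)$ by $U_0$ therefore changes the imaginary part of each series by at most $\pi/2$. The resulting series are $\Lambda(\mathbf p(E);\pm\theta/2)$, which proves Proposition 5.1. ∎
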